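\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbf{H}^{2,2}}
\newcommand{\Hh}{\widehat{\mathbf{H}}^{2,2}}
\newcommand{\Einh}{\widehat{\mathbf{Ein}}{}^{1,2}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\zb}{\bar z}
\newcommand{\bu}{\mathbf{u}}
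\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Polygonal maximal surfaces: a direct proof]{A direct proof of the parametrization of\\ polygonal maximal surfaces in \texorpdfstring{$\Hp$}{H22}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evans and Moriani proved that complete maximal surfaces in $\Hp$ bounded by a lightlike $(n+4)$-gon are parametrized by pairs of polynomial quadratic differentials of total degree $n$. We give a short proof of their theorem. It uses no Higgs bundles, no Tits boundaries, no results on the asymptotic Plateau problem, and no earlier theorem about polygonal surfaces. One maximum principle estimate for the Gauss--Ricci equations gives existence, uniqueness, completeness, and continuity in both directions. The passage between polynomials and polygons comes from studying linear functions on the surface.
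\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background}
Let $\Hh$ be the quadric $\langle x,x\rangle=-1$ in $\R^{2,3}$, and let $\Hp=\Hh/\{\pm1\}$ be pseudo-hyperbolic space. A spacelike surface in either space is \emph{maximal} if its mean curvature vanishes. A complete maximal surface is a disk, bounded at infinity by a loop in the Einstein universe, and Labourie--Toulisse--Wolf showed that this loop determines the surface \cite{LTW24}. The surface is \emph{polygonal} if the loop consists of finitely many lightlike segments.

Since the work of Han--Tam--Treibergs--Wan \cite{HTTW95} and Dumas--Wolf \cite{DW15}, one expects polygons at infinity to correspond to polynomial differentials on $\C$. Tamburelli established this for $\mathbf H^{2,1}$ \cite{Tam19}, and Tamburelli--Wolf for one component of the polygonal surfaces in $\Hp$ \cite{TW24}. Moriani proved that polygonal surfaces are those of finite total curvature, and that their quartic differentials are polynomial \cite{Mor25}. Building on this, Evans and Moriani parametrized all the components \cite{EM26}. Our purpose is to prove their parametrization directly from the structure equations.

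\subsection{Main results}
Write $\G=\SO_0(2,3)$. Let $\M_{N}(\Hh)$ and $\M_{N}(\Hp)$ be the spaces of $\G$-orbits of complete maximal surfaces bounded by an $N$-gon.

Consider a conformal maximal immersion $\sigma:\C\to\Hh$. Its complexified normal bundle is a sum $\mathcal N\oplus\mathcal N^{-1}$ of dual holomorphic line bundles. In dual holomorphic trivializations $\eta,\eta^{-1}$, the second fundamental form has $(2,0)$-part
\[
\II^{2,0}=(A\eta+B\eta^{-1})\,dz^2
\]
with $A,B$ entire, and the quartic differential is $Q_4=AB\,dz^4$. If $Q_4$ is a nonzero polynomial, then $\eta$ can be chosen so that $A$ and $B$ are polynomials (see \S\ref{ss:structure}). Two choices remain. The group $\Aff(\C)$ changes the parametrization, and $\C^*$ rescales $\eta$, acting by $(A,B)\mapsto(\lambda A,\lambda^{-1}B)$.

Let $\M_n(\PD^o)$ be the quotient by $\Aff(\C)\times\C^*$ of the space of polynomial pairs $(A\,dz^2,B\,dz^2)$ with $\deg AB=n$. Let $\M_n(\PD)$ be its quotient by the exchange of $A$ and $B$.

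\begin{theorem}[{Evans--Moriani \cite[Theorem 0.1]{EM26}}]\label{thm:main}
Let $n\geq0$.
\begin{enumerate}[label=(\roman*)]
\item Each $\delta\in\M_n(\PD^o)$ is the class of the differentials of a conformal parametrization $\sigma:\C\to\Sigma^o(\delta)$ of a complete maximal surface $\Sigma^o(\delta)\subset\Hh$. This surface is unique up to $\G$.
\item The assignment $\delta\mapsto[\Sigma^o(\delta)]$ is a homeomorphism $\mathbf\Sigma^o:\M_n(\PD^o)\to\M_{n+4}(\Hh)$.
\item It induces a homeomorphism $\mathbf\Sigma:\M_n(\PD)\to\M_{n+4}(\Hp)$.
\end{enumerate}
\end{theorem}

The proof also gives the polynomial--polygon correspondence \cite[Corollary 0.3]{EM26}, with completeness as a conclusion.

\begin{corollary}[Polynomials and polygons]\label{cor:main}
A conformal maximal immersion $\C\to\Hh$ with polynomial quartic differential is a complete embedding, has $Q_4\neq0$, and is bounded by a polygon with $\deg Q_4+4$ vertices. Every polygonal maximal surface is the image of such an immersion.
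\end{corollary}

The parametrization of the polygons themselves \cite[Theorem 0.2]{EM26} is a restatement of Theorem \ref{thm:main} through the solution of the Plateau problem in \cite{LTW24}. We have nothing to add to that step, and we do not treat the results of \cite{EM26} on the turning invariant.

\subsection{Techniques and related work}
The proof in \cite{EM26} has three large inputs. To solve the Gauss--Ricci equations, it passes to $\SO_0(2,3)$-Higgs bundles and then to $\mathsf{Sp}(4,\R)$, applies theorems of Li--Mochizuki \cite{LM20,LM25}, and reconciles two notions of completeness. To relate polynomials and polygons, it uses the main theorem of \cite{Mor25} and the comparison of Tits boundaries behind it. For continuity, it uses the compactness theorem of \cite{LTW24}. We replace these inputs by three arguments, each about a page long.

\begin{itemize}
\item The Gauss--Ricci equations have the form $\bu_{z\zb}=\nabla W$ with $W$ convex, and the maximum principle bounds $W$ in terms of $Q_4$ (Lemma \ref{lem:apriori}). Part (i) and both continuity statements come from this bound.
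\item Each boundary point defines a positive convex function on the surface. For a polygonal surface, these functions place every compact set inside a geodesic polygon with a fixed number of sides. Gauss--Bonnet then bounds the total curvature (Lemma \ref{lem:total}).
\item For polynomial data, we integrate only the dominant part of the frame equation near infinity. Positivity of the same functions shows that the limit points so obtained are true vertices (Proposition \ref{prop:toPolygon}). No sharp decay rates or Stokes factors are needed.
\end{itemize}
Besides textbook geometry and analysis, we quote four classical results, stated in \S\ref{ss:quoted}.

Several of the ideas are borrowed. Lemma \ref{lem:apriori} is a special case of Simpson's main estimate \cite{Sim90}, proved by the method of Ahlfors \cite{Ahl38}. Combining that estimate with Dirichlet problems on an exhaustion is the strategy of Li--Mochizuki \cite{LM20,LM22}, and the existence and uniqueness in Proposition \ref{prop:entire} can also be extracted from their general theorems. See \cite{DW15,Li19} for the scalar case, and \cite{Miy21} for systems of this type on compact manifolds. The gradient bound in Lemma \ref{lem:horo} is due to Labourie--Toulisse \cite{LT23}. Convexity of horoballs plays a central role in \cite{Mor25}, which contains the conclusions of Lemma \ref{lem:total} and Proposition \ref{prop:toPolynomial}. Our passage from finite total curvature to polynomial growth is the argument of Chern--Osserman \cite{CO67}. Comparison with the flat surface in natural coordinates comes from \cite{DW15,Tam19,TW24}, and the use of the unique decaying solution in each sector appears in work of Alday--Maldacena \cite{AM09}. To our knowledge, the convex hull argument in Lemma \ref{lem:total}, the way vertices are detected in Proposition \ref{prop:toPolygon}, and the resulting proof of Theorem \ref{thm:main} are new.

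\section*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} fixes conventions and derives the structure equations.
\item Section \ref{sec:poly} solves these equations for polynomial data.
\item Section \ref{sec:polygons} shows that polynomial surfaces and polygonal surfaces are the same.
\item Section \ref{sec:moduli} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and polygons}\label{ss:graphs}
We fix space and time orientations of $\R^{2,3}$. Surfaces are connected, and conformal coordinates respect the space orientation. On a definite subspace we write $|\xi|^2=|\langle\xi,\xi\rangle|$. The ray through a vector $p$ is $[p]$, and $\Einh$ is the set of isotropic rays.

Take an orthogonal splitting $\R^{2,3}=U\oplus V$ with $U$ a positive definite plane. Let $\Sph^2$ be the unit sphere of $V$, and let $\Sph^2_+=\{(\xi,h)\in U\times\R_{>0}:|\xi|^2+h^2=1\}$. The map $((\xi,h),s)\mapsto(\xi+s)/h$ identifies $\Sph^2_+\times\Sph^2$ with $\Hh$, and the metric becomes $h^{-2}(g_{\Sph^2_+}-g_{\Sph^2})$. At $h=0$ the rays $[\xi+s]$ fill out $\Einh$.

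On a complete spacelike immersed surface $\Sigma$, the projection to the hyperbolic plane $(\Sph^2_+,h^{-2}g_{\Sph^2_+})$ does not decrease lengths. It is therefore a covering, and hence a diffeomorphism. So $\Sigma$ is the graph of a map $\phi:\Sph^2_+\to\Sph^2$ with $\|d\phi\|<1$, as in \cite{CTT19,LTW24}. The map $\phi$ extends to the closed hemisphere. Thus the closure $\overline\Sigma$ in the space of rays is a closed disk, with boundary circle $\Lambda=\partial_\infty\Sigma\subset\Einh$. Surfaces converge when the maps $\phi$ converge smoothly on compact sets. A complete surface in $\Hp$ is the same thing as a pair of lifts $\pm\Sigma$, and we give these pairs the quotient topology.

\begin{definition}[Polygons]
For linearly independent $p,q$, the \textbf{segment} $[p,q]$ is the set of rays $[sp+(1-s)q]$ with $0\leq s\leq1$. The circle $\Lambda$ is a \textbf{polygon} if it is a finite union of segments. A \textbf{vertex} is a point of $\Lambda$ that is not interior to any segment contained in $\Lambda$. An \textbf{$N$-gon} is a polygon with $N$ vertices.
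\end{definition}

\subsection{Structure equations}\label{ss:structure}
Let $\sigma$ be a conformal maximal immersion of a simply connected domain into $\Hh$, with metric $g=2e^u|dz|^2$. The time orientation and the vector $\sigma$ orient the normal bundle. Let $\mathcal N$ be the $i$-eigenbundle of the normal rotation by $\pi/2$, made holomorphic by the normal connection. Choose a holomorphic trivialization $\eta$ of $\mathcal N$, and define $v$ by $\langle\eta,\bar\eta\rangle=-e^v$. The dual trivialization is $\eta^{-1}=-e^{-v}\bar\eta$. Differentiating the inner products of $\sigma,\sigma_z,\eta$ and their conjugates gives
\begin{equation}\label{eq:structure}
\begin{aligned}
\sigma_{z\zb}&=e^u\sigma, &\qquad \sigma_{zz}&=u_z\sigma_z+A\eta+B\eta^{-1},\\
\eta_{\zb}&=e^{v-u}\bar A\,\sigma_z, & \eta_z&=v_z\eta-e^{-u}B\,\sigma_{\zb}.
\end{aligned}
\end{equation}
Define real vectors by $\sigma_z=e^{u/2}(e_1-ie_2)/\sqrt2$ and $\eta=e^{v/2}(n_1-in_2)/\sqrt2$. The \emph{frame} $\F=(e_1,e_2,\sigma,n_1,n_2)$ takes values in $\G$. Equations \eqref{eq:structure} read $d\F=\F\Omega$, where $\Omega$ is an $\mathfrak{so}(2,3)$-valued form whose coefficients are smooth functions of $A,B,u,v,du,dv$.

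Put $\bu=(u,v)$ and
\begin{equation}\label{eq:abc}
a=|A|^2e^{v-u},\qquad b=|B|^2e^{-u-v},\qquad c=\tfrac12e^u,\qquad W=a+b+2c,\qquad \rho=|AB/2|^{1/2}.
\end{equation}
We will often use the identity
\begin{equation}\label{eq:product}
abc^2=\rho^4.
\end{equation}
From \eqref{eq:structure} we compute
\[
(\sigma_{zz})_{\zb}-(\sigma_{z\zb})_z=(u_{z\zb}-2c+a+b)\sigma_z+A_{\zb}\eta+B_{\zb}\eta^{-1}.
\]
When $A,B$ are holomorphic, we also get $(\eta_z)_{\zb}-(\eta_{\zb})_z=(v_{z\zb}-a+b)\eta$. So $\Omega$ is flat exactly when $A,B$ are holomorphic and
\begin{equation}\label{eq:GR}
u_{z\zb}=2c-a-b,\qquad v_{z\zb}=a-b.
\end{equation}
These are the Gauss--Ricci equations. They say that $\bu_{z\zb}=\nabla W$, where the gradient is taken in the variable $\bu$. The function $W$ is convex in $\bu$, being a sum of exponentials.

Conversely, given holomorphic $A,B$ and a solution of \eqref{eq:GR}, the equation $d\F=\F\Omega$ has a unique solution with a prescribed value in $\G$ at one point. This solution is the frame of a pair $(\sigma,\eta)$ with data $A,B,\bu$.

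Replacing $\eta$ by $\lambda^{-1}\eta$, with $\lambda$ holomorphic and zero-free, replaces $(A,B,v)$ by $(\lambda A,\lambda^{-1}B,v-\log|\lambda|^2)$. Suppose that the domain is $\C$ and $AB$ is a nonzero polynomial. Then $A$ has finitely many zeros, so some $\lambda A$ is a polynomial. The function $\lambda^{-1}B$ is then entire and rational, so it is a polynomial too. Such a $\lambda$ is unique up to a constant factor.

\subsection{Quoted results}\label{ss:quoted}
We write $K$ for the Gauss curvature.

\begin{theorem}[{Cheng \cite[Theorem 2]{Che94}}]\label{thm:cheng}
A complete maximal surface in $\Hh$ has $K\leq0$.
\end{theorem}

\begin{theorem}[Huber \cite{Hub57}]\label{thm:huber}
A complete, noncompact, simply connected Riemannian surface with $\int|K|<\infty$ is conformal to $\C$.
\end{theorem}

\begin{lemma}[{Osserman \cite[Lemma 9.6]{Oss86}}]\label{lem:osserman}
Let $f$ be holomorphic and zero-free on $\{|z|>R\}$. If $\int_\gamma|f||dz|=\infty$ for every path $\gamma$ tending to infinity, then $f$ has at most a pole at infinity.
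\end{lemma}

\begin{theorem}[{Levinson; see \cite[Theorem 1.3.1]{Eas89}}]\label{thm:levinson}
Let $D$ be a constant real diagonal matrix, and let $S(r)$ be continuous and integrable on $[r_0,\infty)$. Every invertible matrix solution of $\E'=\E(D+S)$ has the form $\E(r)=Me^{rD}(I+o(1))$ as $r\to\infty$, with $M$ constant and invertible.
\end{theorem}

The last statement is the usual form of Levinson's theorem, applied to the equation $Y'=-(D+S)Y$ satisfied by $Y=\E^{-1}$.

\section{Polynomial maximal surfaces}\label{sec:poly}

In this section we show that a pair of nonzero polynomials determines exactly one solution of \eqref{eq:GR} on $\C$. Given a solution, we regard $a,b,c,W$ as functions of $z$.

\subsection{The a priori estimate}

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $A,B$ be holomorphic, and let $\bu$ solve \eqref{eq:GR}, near the disk $|z-z_0|\leq r$. Then
\[
W(z_0)\leq\max\Big\{\,8\max_{|z-z_0|\leq r}\rho,\ \frac{128}{r^2}\Big\}.
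\]
\end{lemma}

\begin{proof}
By \eqref{eq:GR}, wherever the logarithms are defined,
\[
(\log a)_{z\zb}=2(a-c),\qquad(\log b)_{z\zb}=2(b-c),\qquad(\log c)_{z\zb}=2c-a-b.
\]
For positive functions $f_i$, Cauchy--Schwarz gives $(\sum f_i)(\log\sum f_i)_{z\zb}\geq\sum f_i(\log f_i)_{z\zb}$. Apply this to the terms of $W$ that do not vanish identically, and extend across isolated zeros by continuity. We obtain
\[
W(\log W)_{z\zb}\geq2(a-c)^2+2(b-c)^2\geq\big(\max(a,b,c)-\min(a,b,c)\big)^2.
\]
Now $\max(a,b,c)\geq W/4$, while $\min(a,b,c)\leq\rho$ by \eqref{eq:product}. Hence $(\log W)_{z\zb}\geq W/64$ wherever $W\geq8\rho$.

Take $z_0=0$, and consider a point of the open disk where $\psi=(r^2-|z|^2)^2W$ is maximal. If $W<8\rho$ there, then $\max\psi\leq8r^4\max\rho$. Otherwise
\[
0\geq(\log\psi)_{z\zb}\geq\frac W{64}-\frac{2r^2}{(r^2-|z|^2)^2}
\]
at that point, so $\max\psi\leq128r^2$. Since $\psi(0)=r^4W(0)$, the lemma follows.
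\end{proof}

Letting $r\to\infty$ shows that \eqref{eq:GR} has no solution on $\C$ when $AB\equiv0$.

\begin{corollary}[Compactness]\label{cor:compact}
Let entire functions $A_j,B_j$ converge locally uniformly to $A,B$, with $AB\not\equiv0$. Let $\bu_j$ solve \eqref{eq:GR} for $(A_j,B_j)$ on $\{|z|<j\}$. Then a subsequence of $(\bu_j)$ converges smoothly on compact sets to a solution for $(A,B)$ on $\C$.
\end{corollary}

\begin{proof}
Fix a closed disk whose boundary contains no zero of $AB$. By Lemma \ref{lem:apriori}, for large $j$ the functions $a_j,b_j,c_j$ are uniformly bounded on this disk, and hence so is $\Delta\bu_j$. On the boundary circle, \eqref{eq:product} bounds them away from zero as well, so $\bu_j$ is uniformly bounded there. The maximum principle then bounds $\bu_j$ on the disk. Interior elliptic estimates and a diagonal argument finish the proof.
\end{proof}

\subsection{The entire solution}
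Away from the zeros of $AB$, equations \eqref{eq:GR} have the \emph{flat solution}
\[
\bu_0=\big(\log2\rho,\ \log|B/A|\big),
\]
for which $a=b=c=\rho$. The difference $\bu-\bu_0$ is unchanged by a change of conformal coordinate or of $\eta$.

\begin{proposition}[Existence, uniqueness and decay]\label{prop:entire}
Let $A,B$ be nonzero polynomials. Then \eqref{eq:GR} has exactly one solution $\bu$ on $\C$. The difference $\bu-\bu_0$ and its first derivatives decay exponentially in $|z|$.
\end{proposition}

\begin{proof}
\textbf{Existence.} On the disk $|z|<j$, minimize $\int\big(\frac18|d\bu|^2+W\big)$ over $\bu\in H^1_0$. Since $W\geq0$, a minimizer exists by weak compactness and Fatou's lemma. By Trudinger's inequality, exponentials of $H^1_0$ functions lie in $L^s$ for all $s<\infty$. So the minimizer solves \eqref{eq:GR} weakly, and it is smooth by elliptic regularity. Now apply Corollary \ref{cor:compact}.

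\textbf{Decay.} Let $\bu$ be any solution on $\C$. For large $|z|$, the function $\rho$ is bounded away from zero and varies by a bounded factor on each unit disk. So Lemma \ref{lem:apriori} with $r=1$ gives $W\leq C\rho$ on some set $\{|z|\geq R\}$ with $R\geq1$. By \eqref{eq:product}, each of $a,b,c$ is comparable to $\rho$ there. Hence $\mu=|\bu-\bu_0|^2$ is bounded on this set.

The Hessian of $W$ in $\bu$ is $a(du-dv)^2+b(du+dv)^2+2c\,du^2$. On the segment from $\bu_0(z)$ to $\bu(z)$, its eigenvalues are therefore comparable to $\rho(z)$. It follows that
\[
\Delta\mu\geq8\,(\bu-\bu_0)\cdot\big(\nabla W(\bu)-\nabla W(\bu_0)\big)\geq\kappa^2\mu\qquad(|z|\geq R)
\]
for some $\kappa>0$. For $\varepsilon>0$, the function $Ce^{-\kappa|z|}+\varepsilon\log|z|$ satisfies the opposite inequality. If $C$ is large, it dominates $\mu$ on $|z|=R$ and near infinity, and hence on all of $|z|\geq R$. Letting $\varepsilon\to0$ gives $\mu\leq Ce^{-\kappa|z|}$. Since $\Delta(\bu-\bu_0)=O(\rho\,|\bu-\bu_0|)$, the gradient estimate on unit disks gives the decay of the derivatives.

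\textbf{Uniqueness.} For two solutions $\bu,\bu'$, the same computation and the convexity of $W$ show that $|\bu-\bu'|^2$ is subharmonic on $\C$. It tends to zero at infinity, so it vanishes.
\end{proof}

\begin{corollary}[Polynomial surfaces]\label{cor:surfaces}
Let $A,B$ be nonzero polynomials, and let $F\in\G$. There is exactly one pair $(\sigma,\eta)$ on $\C$ with data $(A,B)$ and $\F(0)=F$. The map $\sigma$ is an embedding onto a complete maximal surface $\Sigma(A,B,F)=F\cdot\Sigma(A,B,I)$.

If $(A_j,B_j,F_j)$ are such triples, with $A_j\to A$ and $B_j\to B$ locally uniformly and $F_j\to F$, then $\Sigma(A_j,B_j,F_j)\to\Sigma(A,B,F)$.
\end{corollary}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{prop:entire} and \S\ref{ss:structure}. The metric $4c\,|dz|^2$ is complete because $c/\rho\to1$ at infinity, so $\sigma$ is an embedding by \S\ref{ss:graphs}.

By Corollary \ref{cor:compact} and uniqueness, $\bu_j\to\bu$ smoothly on compact sets. The same then holds for the forms $\Omega_j$, and for the maps $\sigma_j$. The projections of the $\sigma_j$ to $\Sph^2_+$ are diffeomorphisms converging to a diffeomorphism. So their inverses converge smoothly on compact sets, and hence so do the graphs.
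\end{proof}

\section{Polygons}\label{sec:polygons}

Throughout this section, $\Sigma\subset\Hh$ is a complete maximal surface with boundary $\Lambda$. It is a Hadamard surface by Theorem \ref{thm:cheng}.

\subsection{Linear functions on a maximal surface}
For $[p]\in\Lambda$, define $f_p:\Sigma\to\R$ by $f_p(x)=-\langle p,x\rangle$. At a point $x\in\Sigma$, write $p=f_p(x)\,x+p^\top+p^\perp$, with $p^\top$ tangent and $p^\perp$ normal to $\Sigma$. Differentiating, and using $\langle p,p\rangle=0$, we have
\begin{equation}\label{eq:hess}
\nabla f_p=-p^\top,\qquad\nabla^2f_p=f_p\,g-\langle p^\perp,\II\rangle,\qquad|p^\top|^2=f_p^2+|p^\perp|^2.
\end{equation}

\begin{lemma}[Boundary functions]\label{lem:horo}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Every nonzero vector of $\mathrm T_x\Sigma$ equals $\nabla f_p(x)$ for some $p$ with $[p]\in\Lambda$.
\item For $[p]\in\Lambda$, the function $f_p$ is positive and convex, and $\inf f_p=0$.
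\item For $[p]\in\Lambda$, we have $|p^\perp|\leq f_p$ and $|p^\top|\leq\sqrt2f_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the splitting with $U=\mathrm T_x\Sigma$, in which $\phi$ sends the pole to $x$. Then $\Lambda$ consists of the rays through the vectors $p=\xi+\phi(\xi,0)$ with $|\xi|=1$. Here $p^\top=\xi$, which proves (i). Since $\|d\phi\|<1$, the spherical distance from $\phi(\xi,0)$ to $x$ is less than $\pi/2$. Its cosine is $f_p(x)$, so $f_p>0$.

For an orthonormal tangent basis $X,Y$, the Gauss equation reads $K=-1+|\II(X,X)|^2+|\II(X,Y)|^2$. So $K\leq0$ implies $|\II(X,X)|\leq1$.

Put $\tau=|\nabla\log f_p|$. By \eqref{eq:hess}, $\tau\geq1$ and $|p^\perp|/f_p=\sqrt{\tau^2-1}$. The unit vector field $X=-\nabla f_p/|\nabla f_p|$ has a complete flow. Along it, $\log f_p$ decreases at rate at least $1$, so $\inf f_p=0$. Along the same flow,
\[
\dot\tau=-\nabla^2\log f_p(X,X)=\tau^2-\frac{\nabla^2f_p(X,X)}{f_p}\geq(\tau^2-1)-\sqrt{\tau^2-1}.
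\]
The right side is positive for $\tau>\sqrt2$ and grows quadratically. If $\tau>\sqrt2$ at some point, then $\tau$ would blow up in finite time. Hence $\tau\leq\sqrt2$, which is (iii). Finally, $\nabla^2f_p\geq(f_p-|p^\perp|)\,g\geq0$.
\end{proof}

\subsection{From polygons to polynomials}

\begin{lemma}[Finite total curvature]\label{lem:total}
If $\Lambda$ is a union of $m$ segments, then $\int_\Sigma|K|\leq(m-2)\pi$.
\end{lemma}

\begin{proof}
Let the segments be $[p_j,q_j]$, and let $Z\subset\Sigma$ be compact. Choose $\varepsilon>0$ so that all the $f_{p_j}$ and $f_{q_j}$ are at least $\varepsilon$ on $Z$. Since $f_{p_j}+f_{q_j}=f_{p_j+q_j}$ has infimum zero, there is a point $x_j\in\Sigma$ at which both summands are less than $\varepsilon$. By linearity in $p$,
\begin{equation}\label{eq:smaller}
f_p(x_j)<f_p(x)\qquad\text{for all }x\in Z\text{ and }[p]\in[p_j,q_j].
\end{equation}
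The convex hull $P$ of $x_1,\dots,x_m$ in the Hadamard surface $\Sigma$ is a geodesic polygon, possibly degenerate, with at most $m$ vertices. By Gauss--Bonnet, $\int_P|K|\leq(m-2)\pi$. So it suffices to show that $Z\subset P$.

Suppose that $x\in Z\setminus P$, and let $y$ be the point of $P$ nearest to $x$. For each $j$, either $x_j=y$ or the triangle $xyx_j$ has angle at least $\pi/2$ at $y$. In both cases, the geodesics from $x$ to $y$ and to $x_j$ make an angle of at most $\pi/2$. By Lemma \ref{lem:horo}(i), there is $[p]\in\Lambda$ such that $\nabla f_p(x)$ points towards $y$. Then $f_p$ has nonnegative derivative at $x$ along the geodesic to each $x_j$. Convexity gives $f_p(x_j)\geq f_p(x)$ for every $j$, which contradicts \eqref{eq:smaller}.
\end{proof}

\begin{proposition}[Polygon to polynomial]\label{prop:toPolynomial}
If $\Lambda$ is a polygon, then $\Sigma=\Sigma(A,B,F)$ for some nonzero polynomials $A,B$ and some $F\in\G$.
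\end{proposition}

\begin{proof}
By Lemma \ref{lem:total} and Theorem \ref{thm:huber}, there is a conformal parametrization $\sigma:\C\to\Sigma$. Its curvature is $K=-e^{-u}u_{z\zb}$. Thus $\Delta u\geq0$ and $\int_\C\Delta u=2\int_\Sigma|K|<\infty$. The potential
\[
u_1(z)=\frac1{2\pi}\int_\C\log\frac{|z-\zeta|}{1+|\zeta|}\,\Delta u(\zeta)\,d^2\zeta
\]
satisfies $\Delta u_1=\Delta u$, and $u_1\leq2k\log(1+|z|)$ for some integer $k\geq0$. Write $u=u_1+2\operatorname{Re}H$ with $H$ entire. Then $g\leq C|z^ke^H|^2|dz|^2$ for $|z|\geq1$. Since $g$ is complete, Lemma \ref{lem:osserman} shows that $e^H$ has polynomial growth. Hence so does $c=e^u/2$.

By \eqref{eq:GR}, the inequality $\Delta u\geq0$ says that $a+b\leq2c$. Then $\rho\leq c$ by \eqref{eq:product}, so $AB$ is a polynomial by Liouville's theorem. It is nonzero by Lemma \ref{lem:apriori}. By \S\ref{ss:structure}, we may choose $\eta$ so that $A$ and $B$ are polynomials, and Corollary \ref{cor:surfaces} applies.
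\end{proof}

\subsection{From polynomials to polygons}

\begin{proposition}[Polynomial to polygon]\label{prop:toPolygon}
If $\Sigma=\Sigma(A,B,F)$ with $\deg AB=n$, then $\Lambda$ is a polygon with exactly $N=n+4$ vertices.
\end{proposition}

\begin{proof}
\textbf{Step 1: the frame near infinity.} After a linear change of $z$, the polynomial $-2AB$ is monic. On the universal cover of a punctured neighborhood of infinity, let $w=re^{i\theta}$ be a primitive of $(-2AB)^{1/4}dz$. For the appropriate root, $w=\frac4Nz^{N/4}(1+o(1))$, uniformly when $\arg z$ stays bounded. So $\log w$ is an affine function of $\log z$ up to $o(1)$. By Rouch\'e's theorem, given $\theta_0$, there is $r_0$ such that $w$ serves as a coordinate on the sector $\{r\geq r_0,\ |\theta|\leq\theta_0\}$ of the Riemann surface of the logarithm. On this sector,
\begin{equation}\label{eq:arg}
\theta=\tfrac N4\arg z+o(1).
\end{equation}
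We take $\theta_0$ large enough to include the finitely many quadrants used below.

Work in the coordinate $w=w_1+iw_2$, in which $AB=-1/2$, and choose $\eta$ so that $A=-B=1/\sqrt2$. Then $\bu_0=0$. Since $dz/dw$ is bounded, Proposition \ref{prop:entire} shows that $\bu$ and $d\bu$ are $O(r^{-2})$. When $\bu=0$, equations \eqref{eq:structure} become
\begin{gather*}
d\sigma=\sqrt2\,(e_1dw_1+e_2dw_2),\qquad dn_1=\sqrt2\,(e_1dw_1-e_2dw_2),\qquad dn_2=0,\\
de_1=\sqrt2\,(\sigma+n_1)\,dw_1,\qquad de_2=\sqrt2\,(\sigma-n_1)\,dw_2.
\end{gather*}
To diagonalize this system, set
\[
E_0,E_2=\tfrac14(\sigma+n_1\pm\sqrt2e_1),\qquad E_1,E_3=\tfrac14(\sigma-n_1\pm\sqrt2e_2),\qquad E_{k+4}=E_k,
\]
and $\ell_k=2r\cos(\theta-k\pi/2)$. For our surface, we then have $\sigma=E_0+E_1+E_2+E_3$, and the invertible matrix $\E=(E_0,E_1,E_2,E_3,n_2)$ satisfies
\begin{equation}\label{eq:ode}
d\E=\E\,\big(\diag(d\ell_0,d\ell_1,d\ell_2,d\ell_3,0)+O(r^{-2})\big).
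\end{equation}
By Theorem \ref{thm:levinson}, on each ray $\theta=\text{const}$ there is an invertible matrix $M_\theta$ with
\begin{equation}\label{eq:lev}
\E=M_\theta\,\diag(e^{\ell_0},e^{\ell_1},e^{\ell_2},e^{\ell_3},1)\,(I+o(1)).
\end{equation}

\textbf{Step 2: the dominant terms.} Let $\ell=\max_k\ell_k\geq\sqrt2\,r$. Gr\"onwall's inequality along rays gives $\|\E\|\leq Ce^{\ell}$ on the whole sector, in any fixed matrix norm. So \eqref{eq:ode} implies
\[
\|d(e^{-\ell_k}E_k)\|\leq Cr^{-2}e^{\ell-\ell_k}.
\]
On the ray $\theta=k\pi/2$ we have $\ell=\ell_k$. Hence $e^{-\ell_k}E_k=p_k+O(1/r)$ on this ray, for some vector $p_k\in\R^{2,3}$.

For fixed $r$, the difference $\ell-\ell_k$ is a nondecreasing function of $t=|\theta-k\pi/2|\in[0,\pi]$. Indeed, it equals $0$, $2r(\sin t-\cos t)$ and $-4r\cos t$ on the three intervals cut out by $\pi/4$ and $3\pi/4$. Integrating along circular arcs from the ray $\theta=k\pi/2$ therefore gives
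\begin{equation}\label{eq:Ek}
E_k=e^{\ell_k}p_k+O(e^\ell/r)\qquad\text{for }|\theta-k\pi/2|\leq\pi.
\end{equation}
In the quadrant $k\pi/2\leq\theta\leq(k+1)\pi/2$, sum \eqref{eq:Ek} over the indices $k-1,\dots,k+2$. Since $\ell_{k-1},\ell_{k+2}\leq0$ there, we find
\begin{equation}\label{eq:sigma}
e^{-\ell}\sigma=e^{\ell_k-\ell}p_k+e^{\ell_{k+1}-\ell}p_{k+1}+O(1/r).
\end{equation}
On the bisector of this quadrant, $\ell_k=\ell_{k+1}=\ell$. Comparing \eqref{eq:lev} with \eqref{eq:Ek} shows that $p_k$ and $p_{k+1}$ are two different columns of the corresponding $M_\theta$. So they are linearly independent.

\textbf{Step 3: the boundary.} The two coefficients in \eqref{eq:sigma} lie in $[0,1]$, and one of them equals $1$. Their ratio can be held at any positive value as $r\to\infty$. Hence the limit set of $[\sigma]$ in this quadrant is exactly $[p_k,p_{k+1}]$.

Let $\gamma_k$ be the image under $\sigma$ of the half-line $\arg z=2\pi k/N$. By \eqref{eq:arg} and \eqref{eq:sigma}, $\gamma_k$ converges to $[p_k]$. In particular $[p_{k+N}]=[p_k]$. The quadrants with $-1\leq k\leq N$ cover a neighborhood of infinity in $\C$, so
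\[
\Lambda=[p_0,p_1]\cup\dots\cup[p_{N-1},p_N].
\]
Thus $\Lambda$ is a polygon whose vertices are among $[p_0],\dots,[p_{N-1}]$.

These $N$ points are distinct. Otherwise, two of the curves $\gamma_k$ and their common endpoint form a Jordan curve in the closed disk $\overline\Sigma$ that meets $\Lambda$ in a single point. This curve bounds one of the two sectors between them, and the closure of that sector meets $\Lambda$ only in that point. But the closed sector contains two consecutive curves $\gamma_j,\gamma_{j+1}$, whose endpoints are different.

\textbf{Step 4: each $[p_k]$ is a vertex.} On the ray $\theta=k\pi/2$, the only positive exponent in \eqref{eq:lev} is $\ell_k$, and the corresponding column of $M_\theta$ is $p_k$. So for a fixed vector $p$, the coordinate vector
\[
\E^{-1}p=(I+o(1))\,\diag(e^{-\ell_0},e^{-\ell_1},e^{-\ell_2},e^{-\ell_3},1)\,M_\theta^{-1}p
\]
tends to zero along this ray if and only if $p\in\R p_k$. When $[p]\in\Lambda$, Lemma \ref{lem:horo}(iii) shows that $\|\E^{-1}p\|$ is comparable to $f_p$. Hence, for $[p]\in\Lambda$, the function $f_p$ tends to zero along the ray if and only if $[p]=[p_k]$.

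Suppose that $[p_k]$ is interior to a segment contained in $\Lambda$. Then $p_k=p+q$ with $[p],[q]\in\Lambda$ and $[p]\neq[p_k]$. Positivity of $f_p$ and $f_q$ gives $0<f_p<f_{p_k}\to0$ along the ray, a contradiction.
\end{proof}

\section{Maps of moduli}\label{sec:moduli}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $Q_4$ is polynomial. It is nonzero by Lemma \ref{lem:apriori}, so by \S\ref{ss:structure} we may take $A,B$ to be nonzero polynomials. Now apply Corollary \ref{cor:surfaces} and Proposition \ref{prop:toPolygon}. The converse is Proposition \ref{prop:toPolynomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i)} Let $(A,B)$ represent $\delta$, and set $\Sigma^o(\delta)=\Sigma(A,B,I)$. Any parametrized maximal surface with class $\delta$ has data exactly $(A,B)$ after an affine reparametrization and a rescaling of $\eta$. By Corollary \ref{cor:surfaces}, its image is then $F\cdot\Sigma(A,B,I)$ for some $F\in\G$.

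\textbf{(ii)} By Proposition \ref{prop:toPolygon}, the map $\mathbf\Sigma^o$ takes values in $\M_{n+4}(\Hh)$. It is onto by Propositions \ref{prop:toPolynomial} and \ref{prop:toPolygon}. It is injective because $\G$ preserves the data, while two conformal parametrizations of one surface differ by $\Aff(\C)$. It is continuous by Corollary \ref{cor:surfaces}.

For the inverse, let $\Sigma_j\to\Sigma$ be complete maximal surfaces bounded by $(n+4)$-gons, with classes $\delta_j$ and $\delta$. The space of surfaces is metrizable, and $\M_{n+4}(\Hh)$ has the quotient topology. So it suffices to show that every subsequence of $(\delta_j)$ has a further subsequence converging to $\delta$.

Write $\Sigma_j=\Sigma(A_j,B_j,F_j)$, with $\sigma_j(0)$ lying over the pole of a fixed splitting. Let $\|\cdot\|$ be the maximum modulus on the closed unit disk. Replacing $\sigma_j(z)$ by $\sigma_j(tz)$, with $t>0$, replaces the data by $(t^2A_j(tz),t^2B_j(tz))$. So we can arrange that $\|A_j\|\|B_j\|=1$, and then, using $\C^*$, that $\|A_j\|=\|B_j\|=1$. The tangent planes at $\sigma_j(0)$ converge to a positive definite plane, so the frames $F_j$ stay in a compact subset of $\G$.

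The polynomials have degree at most $n$. After passing to a subsequence, $(A_j,B_j,F_j)\to(A,B,F)$ with $A$ and $B$ nonzero. Corollary \ref{cor:surfaces}, which allows the degree to drop in the limit, gives $\Sigma=\Sigma(A,B,F)$. Proposition \ref{prop:toPolygon} then forces $\deg AB=n$. Thus $(A,B)$ represents $\delta$, and $\delta_j\to\delta$ along the subsequence.

\textbf{(iii)} The map $-\mathrm{id}$ commutes with $\G$, preserves the space orientation, and reverses the time orientation. So $-\sigma$ has the same normal planes as $\sigma$, with the opposite orientation. Its bundle $\mathcal N$ is trivialized by $-\eta^{-1}$, with dual $-\eta$, and
\[
\II^{2,0}_{-\sigma}=-\II^{2,0}_\sigma=\big(B\,(-\eta^{-1})+A\,(-\eta)\big)\,dz^2.
\]
Hence $\mathbf\Sigma^o$ conjugates the exchange of $A$ and $B$ to the involution $[\Sigma]\mapsto[-\Sigma]$. It therefore induces a homeomorphism between the quotients, which are $\M_n(\PD)$ and $\M_{n+4}(\Hp)$.
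\end{proof}

\end{document}
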